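\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RP}{RP}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}

\begin{document}
\title[Nilspaces without connectivity]{Inverse limit representations of nilspaces without connectivity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman, Manners and Varj\'u, extending work of Antol\'in Camarena and Szegedy, proved that a compact ergodic nilspace whose cube spaces are all connected is an inverse limit of nilmanifolds. We prove a structure theorem with no connectivity or rank assumption. Every compact ergodic nilspace $X$ is an inverse limit of quotients of nilmanifolds by free actions of finite groups of translations. In the limit, $X$ is the quotient of a single compact homogeneous space by a free action of a profinite group, and every translation of $X$ lifts to this homogeneous space.

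We also determine exactly which structure groups must be assumed connected for the finite groups to be unnecessary. In particular, in degree $s$ it is enough that $C^{s-1}(X)$ is connected, and for $s\ge3$ it is not enough that $C^{s-2}(X)$ is connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nilspaces were introduced by Antol\'in Camarena and Szegedy \cite{ACS}, building on work of Host and Kra \cite{HK}. They describe the obstructions to Gowers uniformity, and the factors of finite order in ergodic theory and topological dynamics. The central question of their structure theory is how far a compact nilspace can be from a nilmanifold.

Gutman, Manners and Varj\'u \cite{GMV3} answered this question when all the spaces of cubes are connected. That hypothesis already excludes every disconnected compact abelian group. In this paper we give an answer for all compact ergodic nilspaces, and we find the weakest connectivity assumptions under which the original answer persists.

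\subsection{Nilspaces and nilmanifolds}

We use the terminology of \cite{GMV3} and fix an integer $s$. A {\bf nilspace} always means an ergodic nilspace of degree at most $s$. Compact nilspaces are metrizable, and their morphisms and translations are continuous unless we say otherwise. Some auxiliary nilspaces carry no topology.

We write $C^k(X)$ for the set of $k$-cubes of $X$, $\pi_i(X)=X/{\sim_i}$ for its canonical factors, $A_i(X)$ for its structure groups and $\Aut_i(X)$ for its group of $i$-translations. A translation is a $1$-translation. A compact nilspace is {\bf Lie-fibered} if its structure groups are Lie groups, and {\bf toral} if they are tori.

A filtration on a group $L$ is a chain $L=L_0=L_1\supseteq\dots\supseteq L_{s+1}=\{1\}$ of closed subgroups with $[L_i,L_j]\subseteq L_{i+j}$. A subgroup $\Gamma$ is given the filtration $\Gamma_i=\Gamma\cap L_i$. The cubes of $L/\Gamma$ are the images of the Host--Kra cube groups $\HK^k(L)$. We call $L/\Gamma$ a {\bf nilmanifold} if $L$ is a second countable Lie group, possibly disconnected, and $\Gamma_i$ is discrete and cocompact in $L_i$ for each $i$.

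\begin{dfn}
A compact nilspace is a {\bf weak limit of nilmanifolds} if it is the inverse limit of a sequence of nilmanifolds $L^{(n)}/\Gamma^{(n)}$ along fibrations. It is a {\bf strong limit} if these fibrations can be taken to be induced by continuous homomorphisms that map $L^{(n+1)}_i$ onto $L^{(n)}_i$ for all $i$, and $\Gamma^{(n+1)}$ into $\Gamma^{(n)}$.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.29]{GMV3}}]\label{th:GMV}
A compact nilspace $X$ with $C^k(X)$ connected for all $k$ is a strong limit of nilmanifolds, with all the groups $L_i^{(n)}$ connected.
\end{thm}

\subsection{The general structure theorem}

Two examples restrict what can be hoped for beyond Theorem \ref{th:GMV}. Host and Kra \cite[Example 6]{HK} found a nilspace of degree $2$ that is not a coset space. Rudolph \cite{Rud} found an inverse limit of connected nilmanifolds that is not a homogeneous space. We show that both phenomena disappear on a principal cover with profinite group.

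By analogy with the geometric notion, an {\bf infra-nilmanifold} will mean a quotient cubespace $K\backslash M$, where $M$ is a nilmanifold, $K$ is a finite group acting freely on $M$ by translations, and the quotient map is a fibration.

\begin{thm}\label{th:main}
Let $X$ be a compact nilspace. Then for each $n\ge1$ there exist
\begin{itemize}
\item a nilmanifold $M_n=L^{(n)}/\Gamma^{(n)}$, where $L^{(n)}$ is the product of a finite filtered group and a simply connected Lie group filtered by connected subgroups;
\item a finite group $K_n$ acting freely on $M_n$ by translations;
\item surjective continuous homomorphisms $\Psi_n:L^{(n+1)}\to L^{(n)}$ and $\kappa_n:K_{n+1}\to K_n$;
\end{itemize}
with the following properties.
\begin{enumerate}
\item For all $i$ we have $\Psi_n(L_i^{(n+1)})=L_i^{(n)}$ and $\Psi_n(\Gamma_i^{(n+1)})=\Gamma_i^{(n)}$. The induced fibration $M_{n+1}\to M_n$ is $\kappa_n$-equivariant.
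\item Each $X_n=K_n\backslash M_n$ is an infra-nilmanifold, the induced maps $X_{n+1}\to X_n$ are fibrations, and $X\cong\varprojlim X_n$.
\item Let $L,\Gamma,K,M$ be the inverse limits of $L^{(n)},\Gamma^{(n)},K_n,M_n$. Then $M=L/\Gamma$, both as a topological space and as a cubespace. The profinite group $K$ acts freely on $M$ by translations, and the map $p:M\to X$ is a fibration inducing an isomorphism
\[
X\cong K\backslash (L/\Gamma).
\]
\end{enumerate}
One may take for $(X_n)$ any sequence of Lie-fibered nilspaces whose inverse limit along fibrations is $X$.
\end{thm}

In contrast with Theorem \ref{th:GMV}, the lattices here map \emph{onto} one another. This is what makes $M$ homogeneous.

\subsection{Lifting morphisms and translations}

A translation of $X$ need not descend to any $X_n$, so an inverse limit representation alone says little about it. The space $M$ overcomes this difficulty, because it behaves like a universal cover.

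\begin{thm}\label{th:lift}
In Theorem \ref{th:main} one can also arrange the following.
\begin{enumerate}
\item Let $r:W\to Z$ be a fibration of compact nilspaces with totally disconnected fibers. Let $f:M\to Z$ be a morphism, and suppose $r(w)=f(m)$. Then there is a morphism $\tilde f:M\to W$ with $r\circ\tilde f=f$ and $\tilde f(m)=w$.
\item For every $i\ge1$ and $f\in\Aut_i(X)$ there is $\tilde f\in\Aut_i(M)$ with $p\circ\tilde f=f\circ p$.
\end{enumerate}
\end{thm}

By (1), every morphism $X\to X'$ lifts to a morphism $M\to M'$ of the covers. Two lifts differ by a continuous map $M\to K'$, which is constant on connected components. Consequently a connected component of $M$, pointed above $x\in X$, is determined by $(X,x)$ up to a unique pointed isomorphism over $X$.

Part (2) applies to a minimal system $(H,X)$ for an arbitrary group $H$, whereas the dynamical theorem of \cite{GMV3} requires a dense compactly generated subgroup. Indeed, $X/\RP^s_H(X)$ is a nilspace on which $H$ acts by translations \cite{GGY}. It is therefore a free profinite quotient of a homogeneous space $M$, and each $h\in H$ is induced by an element of the transitive nilpotent group $\Aut_1(M)$. We do not assert that these lifts form an action of $H$, or that they normalize $K$.

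\subsection{The optimal connectivity assumptions}

The groups $K_n$ cannot be omitted, even when $X$ is connected. The next result says how much connectivity is needed to obtain a limit of nilmanifolds. For $I\subseteq\{1,\dots,s\}$, let $\mathcal N(I)$ be the class of compact nilspaces $X$ such that $A_i(X)$ is connected for every $i\notin I$. The class treated in \cite{ACS,GMV3} is $\mathcal N(\varnothing)$.

\begin{thm}\label{th:sharp}
Let $s\ge2$.
\begin{enumerate}
\item All members of $\mathcal N(I)$ are strong limits of nilmanifolds if and only if $I\subseteq\{s\}$.
\item All members of $\mathcal N(I)$ are weak limits of nilmanifolds if and only if $I\subseteq\{s\}$ or $I=\{s-1\}$.
\item A compact nilspace with $C^{s-1}(X)$ connected is a strong limit of nilmanifolds. For $s\ge3$ there is a compact nilspace with $C^{s-2}(X)$ connected that is not even a weak limit.
\end{enumerate}
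\end{thm}

In particular, the weak and strong notions are different.

\subsection{Earlier work and outline of the proofs}

Candela and Szegedy \cite[Theorem 1.10]{CS} proved that a Lie-fibered nilspace with $C^s(X)$ connected is toral. Thus connectedness of $C^s(X)$ was known to suffice in Theorem \ref{th:GMV}.

The closest results without connectivity are due to Candela, Gonz\'alez-S\'anchez and Szegedy. In \cite{CGS1} they represent every compact nilspace as a double coset space of a pro-Lie group. There the extra quotient is by a point stabilizer in a group of translations of a pro-free nilspace, which need not be compact or totally disconnected. In \cite{CGS2} they show that every Lie-fibered nilspace is a factor of a nilmanifold, and propose looking for extensions that separate a toral part from a finite part. For finite nilspaces such results go back to Szegedy \cite{Sz}. In \cite{CGS3} they present every Lie-fibered nilspace as the quotient of a free nilspace by a free action of a discrete group, and deduce that it embeds in a toral nilspace. That embedding theorem is an essential input for Theorems \ref{th:main} and \ref{th:lift}: it is the source of the freeness of our actions. Theorem \ref{th:sharp} does not use it.

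Our proof starts from a representation $X=\varprojlim X_n$ with $X_n$ Lie-fibered, and compares it with two towers of toral nilspaces. The first consists of quotients $X_n\to T_n$ with finite fibers, chosen so that the maps $T_{n+1}\to T_n$ have toral fibers. It is built in Section \ref{sc:toral} by a transfer argument, which takes the place of the theorem on small cocycles \cite[Theorem 1.26]{GMV3}: our cocycles are arbitrary, but we may multiply them by an integer. The second tower consists of embeddings $X_n\to U_n$.

In Section \ref{sc:main} we pull back a finite regular cover of $U_n$, which turns the fiber of $X_n\to T_n$ into a filtered abelian group. We then pull back a finite regular cover of $T_n$, which removes the monodromy. Section \ref{sc:lift} shows that if these covers are deep enough, all finite extensions of the limit split. Theorem \ref{th:sharp} is proved in Section \ref{sc:sharp}.

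\section{Preliminaries and definitions}

\subsection{Algebraic facts}

For a face $F$ of a discrete cube, $[g]_F$ is the configuration equal to $g$ on $F$ and to the identity elsewhere. For $k$-configurations $c,c'$, we let $\llcorner^i(c;c')$ be the configuration on $\{0,1\}^i\times\{0,1\}^k$ whose value at $(\nu,\omega)$ is $c'(\omega)$ if $\nu=\vec1$, and $c(\omega)$ otherwise.

For an abelian group $B$, the group $C^n(\cD_j(B))$ is generated by the $[b]_F$ with $F$ of codimension $\min(j,n)$. It consists of the multilinear polynomials $\{0,1\}^n\to B$ of degree at most $j$. A fibration $r:W\to Z$ is an {\bf extension of degree $j\ge1$ by $B$} if $B$ acts freely on $W$ and, for each $n$, the fibers of $C^n(W)\to C^n(Z)$ are the orbits of $C^n(\cD_j(B))$. In the compact setting, $B$ is compact and acts continuously. For a closed subgroup $B'$, the maps $W\to W/B'\to Z$ are extensions by $B'$ and by $B/B'$.

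We use the following standard facts; see \cite[Chapters 2 and 3]{Can1}, and \cite{Can2,GMV1} for their compact versions.

\begin{itemize}
\item[(F1)] We have $x\sim_iy$ if and only if $\llcorner^{i+1}(x;y)$ is a cube. The map $\pi_i(X)\to\pi_{i-1}(X)$ is an extension of degree $i$ by $A_i(X)$. A map of nilspaces that preserves $(s+1)$-cubes is a morphism.

\item[(F2)] A morphism $f:X\to Z$ induces maps $\pi_i(X)\to\pi_i(Z)$ that are equivariant for homomorphisms $A_i(f):A_i(X)\to A_i(Z)$, continuous in the compact case. It is a fibration if and only if all $A_i(f)$ are onto, and an isomorphism if and only if all are bijective. A fibration is onto on cubes and maps $\sim_i$-classes onto $\sim_i$-classes. Its fibers are nilspaces with structure groups $\ker A_i(f)$.

\item[(F3)] If $X\to Z$ is a morphism and $W\to Z$ is a fibration, then $X\times_ZW$ is a nilspace, its projection to $X$ is a fibration, and its structure groups are $A_i(X)\times_{A_i(Z)}A_i(W)$.

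\item[(F4)] A filtered group $L$ is a nilspace with structure groups $L_i/L_{i+1}$. The map $L\to L/\Gamma$ is a fibration, and $A_i(L/\Gamma)=L_i/\Gamma_iL_{i+1}$. The group $L_i$ acts on $L/\Gamma$ by $i$-translations, transitively on each $\sim_{i-1}$-class. Every configuration in $L$ is uniquely an ordered product of terms $[g_F]_F$ over the faces $F$ containing $\vec1$. It is a cube if and only if $g_F\in L_{\operatorname{codim}F}$ for all $F$. For a nilmanifold, $\HK^k(\Gamma)$ is cocompact in $\HK^k(L)$.

\item[(F5)] A map $f:X\to X$, continuous in the compact case, is an $i$-translation if and only if $\llcorner^i(c;f\circ c)$ is a cube for every cube $c$ \cite[Lemma 3.2.32]{Can1}. An $i$-translation acts on $\pi_i(X)$ as an element of $A_i(X)$. This defines a homomorphism $\Aut_i(X)\to A_i(X)$.
\end{itemize}

The next lemma is a case of \cite[Theorem 7.19]{GMV1}.

\begin{lem}\label{lem:tower}
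A fibration $r:W\to Z$ factors as $W=W^s\to\dots\to W^0=Z$, where $W^j\to W^{j-1}$ is an extension of degree $j$ by $\ker A_j(r)$.
\end{lem}

\begin{proof}
Take $W^j=\pi_j(W)\times_{\pi_j(Z)}Z$, with $\ker A_j(r)$ acting on the first coordinate. The map $W^j\to W^{j-1}$ is a fibration by (F2) and (F3). By (F1), the cubes above a given cube differ precisely by those cubes of $\cD_j(A_j(W))$ that are killed by $A_j(r)$.
\end{proof}

We call a fibration of compact nilspaces an {\bf isogeny} if its fibers are finite, or equivalently if all the groups $\ker A_j(r)$ are finite.

An {\bf $n$-cocycle} on $Z$ with values in an abelian group $A$ is a function $\rho:C^n(Z)\to A$ that is invariant under permutations of the coordinates and satisfies $\rho([u,w])=\rho([u,v])+\rho([v,w])$ for concatenations. Thus $\rho([u,u])=0$, and reflections change the sign of $\rho$. A $0$-cocycle is an arbitrary function. For $g:Z\to A$, the function $\partial^ng(c)=\sum_\omega(-1)^{|\omega|}g(c(\omega))$ is an $n$-cocycle.

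If $r$ is a fibration and $\tau\circ r$ is a cocycle, then so is $\tau$. Indeed, two cubes with a common face have lifts with a common face: lift the first, and then lift the second one vertex at a time by corner completion.

Let $r:W\to Z$ be an extension of degree $j$ by $B$. Set-theoretic sections of $r$ correspond to functions $a:W\to B$ with $a(b.w)=a(w)+b$. For such a function,
\begin{equation}\label{eq:cocycle}
\partial^{j+1}a=\rho\circ r
\end{equation}
for a cocycle $\rho$ on $Z$. If $\rho=\partial^{j+1}g$, then $(r,a-g\circ r)$ is an isomorphism of abstract nilspaces from $W$ onto $Z\times\cD_j(B)$.

Conversely, an $(s+1)$-cocycle $\tau:C^{s+1}(S)\to B$ on a nilspace $S$ of degree at most $s-1$ defines a nilspace $S\times_\tau B$ on the set $S\times B$, which is an extension of $S$ of degree $s$. Its $(s+1)$-cubes are the pairs $(c,a)$ with $c$ a cube and $\sum_\omega(-1)^{|\omega|}a(\omega)=\tau(c)$ \cite[\S3.3]{Can1}.

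\subsection{Results on compact nilspaces}

A {\bf toral pair} $(G,\Gamma)$ is a presentation of a nilmanifold in which $G$ is simply connected and every $G_i$ is connected. Then $G_i/G_{i+1}$ is a vector space, in which $\Gamma_i/\Gamma_{i+1}$ is a lattice. We quote the following theorems.

\begin{itemize}
\item[(T1)] Every compact nilspace is the inverse limit of a sequence of Lie-fibered nilspaces along fibrations \cite[Theorem 4]{ACS}, \cite[Theorem 1.27]{GMV3}.

\item[(T2)] A pointed toral nilspace $T$ equals $G/\Gamma$ for a toral pair, with $G$ the universal cover of $\Aut_1^\circ(T)$. A pointed fibration $T'\to T$ of toral nilspaces is induced by a continuous homomorphism $\psi:G'\to G$ with $\psi(G'_i)=G_i$ and $\psi(\Gamma')\subseteq\Gamma$. This is \cite[Theorems 1.23 and 1.28]{GMV3}, lifted to universal covers.

\item[(T3)] A Borel morphism between compact nilspaces is continuous \cite[Theorem 2]{ACS}, \cite[Theorem 2.4.6]{Can2}.

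\item[(T4)] If $X$ is Lie-fibered, then $\Aut_1(X)$ is a Lie group, filtered by the $\Aut_i(X)$, and its point stabilizers are discrete \cite{GMV2}; see also \cite[\S3]{GMV3}.

\item[(T5)] A Lie-fibered nilspace of degree at most $k$ with $C^k(X)$ connected is toral \cite[Theorem 1.10]{CS}.

\item[(T6)] A Lie-fibered nilspace of degree at most $k$ has a continuous injective morphism into a toral nilspace of degree at most $k$ \cite[Theorem 1.1]{CGS3}.
\end{itemize}

\section{A tower of toral quotients}\label{sc:toral}

The goal of this section is the following proposition.

\begin{prp}\label{prp:toral}
Let $\f_n:X_{n+1}\to X_n$, $n\ge1$, be fibrations of Lie-fibered nilspaces, and let $x_n\in X_n$ satisfy $\f_n(x_{n+1})=x_n$. There are toral pairs $(G^{(n)},\Gamma^{(n)})$, isogenies $q_n:X_n\to T_n=G^{(n)}/\Gamma^{(n)}$ sending $x_n$ to the identity coset, and continuous homomorphisms $\psi_n:G^{(n+1)}\to G^{(n)}$ such that:
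\begin{enumerate}
\item $\psi_n(G_i^{(n+1)})=G_i^{(n)}$ and $\psi_n(\Gamma_i^{(n+1)})=\Gamma_i^{(n)}$ for all $i$;
\item the induced map $h_n:T_{n+1}\to T_n$ satisfies $h_n\circ q_{n+1}=q_n\circ\f_n$;
\item if $Y_n$ is the fiber of $q_n$ through $x_n$, then $\f_n:Y_{n+1}\to Y_n$ is a fibration.
\end{enumerate}
\end{prp}

\subsection{Descent of cocycles}

Let $r:W\to Z$ be an extension of degree $j$ by $B$. Let $\rho$ be an $n$-cocycle on $W$ with $n\ge1$, and put $k=\min(j,n)$. For $b\in B$ we define an $(n-k)$-cocycle on $W$ by
\[
\nabla_b\rho(c)=\rho(\llcorner^k(c;b.c)).
\]
Cocycles of this form are familiar from the problem of lifting translations in \cite{ACS,GMV2}.

\begin{lem}\label{lem:nabla}
For $b,b'\in B$ and any function $g$ on $W$ we have
\begin{align}
\nabla_{b+b'}\rho(c)&=\nabla_b\rho(c)+\nabla_{b'}\rho(b.c),\label{eq:crossed}\\
\nabla_b\partial^ng&=(-1)^k\partial^{n-k}(g\circ b-g).\label{eq:cobound}
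\end{align}
If $\nabla_b\rho=0$ for all $b$ in a generating set of $B$, then $\rho=\tau\circ r$ for a cocycle $\tau$ on $Z$.
\end{lem}

\begin{proof}
Let $F=\{\vec1\}\times\{0,1\}^{n-k}$. We claim that for every $c\in C^n(W)$,
\begin{equation}\label{eq:face}
\rho([b]_F.c)-\rho(c)=\nabla_b\rho(c|_F).
\end{equation}
For $0\le l\le k$, let $c^l$ be the $n$-cube obtained from $c$ by replacing its first $l$ arguments with $1$. For $l<k$, splitting along the coordinate $l+1$ gives
\[
c^l=[u,v],\quad c^{l+1}=[v,v],\quad [b]_F.c^l=[u,v'],\quad [b]_F.c^{l+1}=[v,v'].
\]
By additivity, $\rho([b]_F.c^l)-\rho(c^l)$ does not depend on $l$. Its values at $l=0$ and $l=k$ are the two sides of \eqref{eq:face}.

Applying \eqref{eq:face} to $b'$ and the cube $\llcorner^k(c;b.c)$ gives \eqref{eq:crossed}. Equation \eqref{eq:cobound} is immediate from the definitions. Under the last hypothesis, \eqref{eq:face} and the symmetries of $\rho$ show that $\rho$ is invariant under a generating set of $C^n(\cD_j(B))$. Hence it factors through $C^n(Z)$.
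\end{proof}

We can now adapt the usual proof that the cohomology of a finite group is torsion. Recall that a continuous surjection of compact metric spaces has a Borel section. In particular, a Borel function that factors through such a map does so by a Borel function.

\begin{lem}\label{lem:transfer}
Let $r:W\to Z$ be an isogeny, and let $\rho$ be a Borel $n$-cocycle on $W$ with values in a compact metrizable abelian group. Then there are an integer $N\ge1$, a Borel function $g$ on $W$ and a Borel cocycle $\tau$ on $Z$ with $N\rho=\partial^ng+\tau\circ r$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tower} we may assume that $r$ is an extension of degree $j$ by a finite group $B$. We use induction on $n$. For $n=0$ take $N=1$, $g=\rho$ and $\tau=0$.

For $n\ge1$ put $\sigma=\sum_{b'\in B}\nabla_{b'}\rho$. Summing \eqref{eq:crossed} over $b'$ gives $|B|\nabla_b\rho=\sigma-\sigma\circ b$. By induction, $N'\sigma=\partial^{n-k}h+\tau'\circ r$ with $h$ Borel. So, by \eqref{eq:cobound},
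\[
N'|B|\nabla_b\rho=\partial^{n-k}(h-h\circ b)=\nabla_b\partial^ng
\qquad\text{for } g=(-1)^{k+1}h.
\]
By Lemma \ref{lem:nabla}, the cocycle $N'|B|\rho-\partial^ng$ descends to $Z$.
\end{proof}

\subsection{A decomposition of fibrations}

\begin{lem}\label{lem:factor}
A fibration $f:X\to T$ of Lie-fibered nilspaces factors as $f=h\circ q$, where $q:X\to T'$ is an isogeny and $h:T'\to T$ is a fibration such that every $\ker A_i(h)$ is a torus.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Write $\pi=\pi_{s-1}$ and $A=A_s(X)$. By induction, $\pi(X)\to\pi(T)$ factors as required, through maps $\bar q:\pi(X)\to S$ and $\bar h:S\to\pi(T)$.

Choose a maximal family of characters of $A$ that are linearly independent modulo the dual group of $A_s(T)$. It defines a homomorphism $\chi:A\to\T^e$. For every $N\ge1$, the map $(N\chi,A_s(f)):A\to\T^e\times A_s(T)$ is onto and has finite kernel.

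A Borel section of $\pi$ gives a Borel equivariant function $a:X\to A$, and a Borel cocycle $\rho$ with $\partial^{s+1}a=\rho\circ\pi$. Lemma \ref{lem:transfer} gives $N\rho=\partial^{s+1}g+\tau\circ\bar q$. The Borel function $\alpha=\chi\circ(Na-g\circ\pi)$ then satisfies
\begin{equation}\label{eq:alpha}
\partial^{s+1}\alpha=\chi\circ\tau\circ\bar q\circ\pi,
\qquad \alpha(b.x)=\alpha(x)+N\chi(b)\quad(b\in A).
\end{equation}
Hence
\[
\Phi=(\bar q\circ\pi,\alpha):X\to E:=S\times_{\chi\circ\tau}\T^e
\]
is a morphism of abstract nilspaces. We have $A_i(\Phi)=A_i(\bar q)$ for $i<s$, and $A_s(\Phi)=N\chi$. So $\Phi$ is a fibration.

By \eqref{eq:alpha}, the map $(x,x')\mapsto\alpha(x)-\alpha(x')$ is a Borel morphism from the compact nilspace $X\times_SX$ to $\cD_s(\T^e)$. It is continuous by (T3). Thus the equivalence relation $\Phi(x)=\Phi(x')$ is closed, and the quotient topology on $E$ is compact and metrizable. The sets $C^n(E)=\Phi(C^n(X))$ are closed, so $E$ is a compact nilspace. The map $E\to S$ is continuous, and $A_s(E)=A/\ker(N\chi)=\T^e$ as a topological group.

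Let $T'=E\times_{\pi(T)}T$, let $q=(\Phi,f)$, and let $h$ be the second projection. By (F3), for $i<s$ we have $A_i(q)=A_i(\bar q)$ and $A_i(h)=A_i(\bar h)$. In the top degree, $A_s(q)=(N\chi,A_s(f))$ and $\ker A_s(h)=\T^e$. The lemma follows from (F2).
\end{proof}

\subsection{Proof of Proposition \ref{prp:toral}}

Apply Lemma \ref{lem:factor} to the map from $X_1$ to a point to obtain $q_1$. Given $q_n$, apply it to $q_n\circ\f_n$ to obtain $q_{n+1}$ and $h_n$. Every $T_n$ is toral, so (T2) provides the toral pairs and the homomorphisms $\psi_n$. It remains to prove the assertion about lattices, and (3).

Fix $i$. The map $A_i(h_n)$ has the form $V'/\Omega'\to V/\Omega$, where $V=G_i^{(n)}/G_{i+1}^{(n)}$ and $\Omega=\Gamma_i^{(n)}/\Gamma_{i+1}^{(n)}$, and the primed objects are those at level $n+1$. Its kernel $\psi_n^{-1}(\Omega)/\Omega'$ is connected, and maps continuously onto the discrete group $\Omega/\psi_n(\Omega')$. Hence $\psi_n(\Omega')=\Omega$. Downward induction on $i$ now gives $\psi_n(\Gamma_i^{(n+1)})=\Gamma_i^{(n)}$.

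Next let $J=\ker A_i(q_n\circ\f_n)$. The homomorphism $A_i(\f_n)$ maps $J$ onto the finite group $A_i(Y_n)$, and $J/A_i(Y_{n+1})\cong\ker A_i(h_n)$ is a torus. So the cokernel of $A_i(Y_{n+1})\to A_i(Y_n)$ is a finite quotient of a torus, and is trivial. This proves (3). \qed

\subsection{Monodromy}

\begin{lem}\label{lem:monodromy}
Let $(G,\Gamma)$ be a toral pair and $q:X\to G/\Gamma$ an isogeny. The action of $G$ lifts uniquely to a continuous action on $X$, and $\HK^k(G)$ preserves $C^k(X)$ for every $k$.

Let $X'\to G'/\Gamma'$ be another such isogeny. If a continuous map $\f:X'\to X$ covers the map $G'/\Gamma'\to G/\Gamma$ induced by a continuous homomorphism $\psi$, then $\f(g.x)=\psi(g).\f(x)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tower}, the map $C^k(X)\to C^k(G/\Gamma)$ is a composition of quotients by free actions of finite groups. It is therefore a finite covering. Since $G$ is simply connected, the case $k=0$ gives the lifted action.

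The group $\HK^k(G)$ is path connected. Let $g_t$ be a path in it starting at the identity, and let $c\in C^k(X)$. The path $g_t.q(c)$ has a lift in $C^k(X)$ starting at $c$. By uniqueness of path lifting at each vertex, this lift is $g_t.c$. The last assertion also follows from uniqueness of path lifting.
\end{proof}

\section{Construction of the homogeneous cover}\label{sc:main}

\subsection{Discrete nilspaces}

Call a nilspace $D$ {\bf free} if its structure groups are free abelian of finite rank. The splitting of such nilspaces is known \cite{Sz}, \cite[Theorem 4.1]{CGS1}. We include a short proof of the form we need.

\begin{lem}\label{lem:free}
Let $D$ be a free nilspace.
\begin{enumerate}
\item Every $n$-cocycle on $D$, with values in any abelian group, has the form $\partial^ng$.
\item If $f:D\to D'$ is a fibration onto a free nilspace, then there is an isomorphism $D\cong D'\times\prod_i\cD_i(\Z^{e_i})$ under which $f$ is the first projection. In particular $D\cong\prod_i\cD_i(\Z^{r_i})$.
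\end{enumerate}
\end{lem}

\begin{proof}
For (1) we use induction on the total rank, and for fixed rank on $n$. The statement is trivial if $D$ is a point or $n=0$. Otherwise let $j$ be maximal with $A_j(D)\ne0$, and let $b$ belong to a basis of $A_j(D)$. Then $D\to D/\langle b\rangle$ is an extension of degree $j$ by $\Z$, and its base is free of smaller rank.

Given $\rho$, the induction on $n$ gives $\nabla_b\rho=\partial^{n-k}h$. As $\langle b\rangle\cong\Z$ acts freely, we can solve $g\circ b-g=(-1)^kh$ on each orbit. By Lemma \ref{lem:nabla}, $\rho-\partial^ng$ descends to $D/\langle b\rangle$, where the induction on the rank applies.

For (2), part (1) and \eqref{eq:cocycle} show that each extension $\pi_i(D)\to\pi_{i-1}(D)$ splits. So there is a morphism $D\to\cD_i(A_i(D))$ inducing the identity on $A_i(D)$. Compose it with a retraction of $A_i(D)$ onto the direct summand $\ker A_i(f)\cong\Z^{e_i}$. Together with $f$, these morphisms define a map that is bijective on all structure groups.
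\end{proof}

Now let $(H,\Lambda)$ be a toral pair and $Y$ a finite nilspace. Let $\iota:Y\to H/\Lambda$ be a morphism with every $A_i(\iota)$ injective, and put
\[
D=Y\times_{H/\Lambda}H.
\]
By (F3) there are exact sequences
\begin{equation}\label{eq:exact}
0\to\Lambda_i/\Lambda_{i+1}\to A_i(D)\to A_i(Y)\to0,
\end{equation}
and $A_i(D)$ embeds in the vector space $H_i/H_{i+1}$. Hence $D$ is free.

The group $\Lambda$ acts freely on $D$ by $\lambda.(y,h)=(y,h\lambda^{-1})$. An element $\lambda\in\Lambda_i$ acts as an $i$-translation, whose image in $A_i(D)$ is $\lambda^{-1}\Lambda_{i+1}$. Fix any isomorphism $D\cong\prod_i\cD_i(\Z^{r_i})$.

\begin{lem}\label{lem:congruence}
For every $N\ge1$ there are positive multiples $N_1,\dots,N_s$ of $N$, and a normal subgroup $\Lambda'\subseteq\Lambda$ of finite index whose orbits on $D$ are the cosets of $\prod_iN_i\Z^{r_i}$. Consequently
\[
Y\times_{H/\Lambda}(H/\Lambda')\cong\prod_i\cD_i\big((\Z/N_i\Z)^{r_i}\big).
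\]
\end{lem}

\begin{proof}
Put $m=|Y|$ and $N_i=N(m\,s!)^{s+1-i}$. Let $S_i$ be the set of $\lambda\in\Lambda_i$ whose image in $A_i(D)=\Z^{r_i}$ lies in $m\Z^{r_i}$. By \eqref{eq:exact}, every element of $m\Z^{r_i}$ is such an image. Let $\Lambda'$ be generated by all $\lambda^{N_i/m}$ with $\lambda\in S_i$ and $1\le i\le s$. Since $[\Lambda,\Lambda_i]\subseteq\Lambda_{i+1}$, each $S_i$ is invariant under conjugation. So $\Lambda'$ is normal.

Let $\lambda\in S_i$ and $d\in D$. The element $\lambda^{N_i/m}$ fixes the coordinates of $d$ of degree less than $i$. It adds an element of $N_i\Z^{r_i}$ to those of degree $i$, and every element of $N_i\Z^{r_i}$ arises from some $\lambda$.

To control the coordinates of degree $j>i$, note that $t\mapsto\lambda^t.d$ is a morphism $\cD_1(\Z)\to D$, because $\lambda$ is a translation. Each coordinate of $\lambda^t.d-d$ is therefore an integer combination of $\binom t1,\dots,\binom ts$. The numbers $\binom tl=\frac tl\binom{t-1}{l-1}$, $1\le l\le s$, are divisible by $N_j$ when $s!N_j$ divides $t$. This is the case for $t=N_i/m$.

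Thus $\Lambda'$ preserves each coset. It is transitive on each coset, since the coordinates can be adjusted in order of increasing degree. As $\Lambda$ acts freely on $D$, the group $\Lambda/\Lambda'$ acts freely on the finite set $D/\Lambda'$, so it is finite. Finally, both sides of the displayed isomorphism are the quotient cubespace $D/\Lambda'$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sc:construction}

Write $X=\varprojlim X_n$ as in (T1), choose a base point, and apply Proposition \ref{prp:toral}. We keep its notation.

\medskip
\emph{Step 1: the second tower.}
Apply (T6) to each $\pi_i(X_n)$ with $k=i$. An injective morphism between nilspaces of degree at most $i$ is injective on $A_i$, by equivariance. The product of these maps over $i$ is therefore a morphism $\jmath_n:X_n\to V_n$ to a toral nilspace that is injective on every structure group.

Present each $V_n$ by a toral pair, and give $U_n=V_1\times\dots\times V_n$ the product presentation $H^{(n)}/\Lambda^{(n)}$. Define $\iota_n:X_n\to U_n$ by $\iota_1=\jmath_1$ and $\iota_{n+1}=(\iota_n\circ\f_n,\jmath_{n+1})$. These maps are also injective on structure groups, so the nilspaces
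\[
D_n=Y_n\times_{U_n}H^{(n)}
\]
are free.

By \eqref{eq:exact} and Proposition \ref{prp:toral}(3), the natural map $D_{n+1}\to D_n$ is onto on all structure groups, so it is a fibration. Using Lemma \ref{lem:free}(2) successively, we identify each $D_n$ with a product $\prod_i\cD_i(\Z^{r_{i,n}})$ in such a way that $D_{n+1}\to D_n$ is a coordinate projection.

\medskip
\emph{Step 2: making the fiber a group.}
Apply Lemma \ref{lem:congruence} successively to $D_1,D_2,\dots$, obtaining subgroups $\Lambda'_n$ and moduli $N_{i,n}$. Choose $N$ at each stage so that
\begin{equation}\label{eq:deep1}
n!\mid N_{i,n}\quad\text{and}\quad N_{i,n}\mid N_{i,n+1}.
\end{equation}
Then $B_n=D_n/\Lambda'_n$ is a finite filtered abelian group, whose $i$-th term consists of the coordinates of degree at least $i$. The projections induce homomorphisms $\beta_n:B_{n+1}\to B_n$, which are onto on each term.

The projection $\Lambda^{(n+1)}\to\Lambda^{(n)}$ maps $\Lambda'_{n+1}$ into $\Lambda'_n$. Indeed, the image of an element of $\Lambda'_{n+1}$ moves each point of $D_n$ within its congruence class. That class is a $\Lambda'_n$-orbit, and the action of $\Lambda^{(n)}$ is free.

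We therefore have an inverse system of compact nilspaces
\[
X'_n=X_n\times_{U_n}(H^{(n)}/\Lambda'_n).
\]
The composition $X'_n\to X_n\to T_n$ is an isogeny, whose fiber over the identity coset is $B_n$. By Lemma \ref{lem:monodromy}, $G^{(n)}$ acts on $X'_n$, and the maps $X'_{n+1}\to X'_n$ are $\psi_n$-equivariant. The subgroup $\Gamma^{(n)}$ permutes the finite set $B_n$.

\medskip
\emph{Step 3: removing the monodromy.}
Choose successively normal subgroups $\Delta^{(n)}\subseteq\Gamma^{(n)}$ of finite index such that $\Delta^{(n)}$ acts trivially on $B_n$, $\psi_n(\Delta^{(n+1)})\subseteq\Delta^{(n)}$, and
\begin{equation}\label{eq:deep2}
\text{$\Delta^{(n)}$ lies in every subgroup of $\Gamma^{(n)}$ of index at most $n$.}
\end{equation}
This is possible because $\Gamma^{(n)}$ is finitely generated. Put $Q_n=\Gamma^{(n)}/\Delta^{(n)}$, with the quotient filtration, and define
\[
M_n=X_n\times_{U_n\times T_n}\big(H^{(n)}/\Lambda'_n\times G^{(n)}/\Delta^{(n)}\big),
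\qquad K_n=(\Lambda^{(n)}/\Lambda'_n)\times Q_n.
\]
Let $K_n$ act on the last two coordinates, through right multiplication by inverses. This action is free. It is by translations, since $\HK^k(H^{(n)}\times G^{(n)})$ is a group. Its orbits are the fibers of the fibration $M_n\to X_n$. Hence $X_n=K_n\backslash M_n$. The natural maps $M_{n+1}\to M_n$ are equivariant for the natural surjections $\kappa_n:K_{n+1}\to K_n$.

Regard $M_n$ as $X'_n\times_{T_n}(G^{(n)}/\Delta^{(n)})$, and consider the map
\begin{equation}\label{eq:product}
(G^{(n)}/\Delta^{(n)})\times B_n\to M_n,\qquad
(g\Delta^{(n)},b)\mapsto(g.b,\,g\Delta^{(n)}).
\end{equation}
It is well defined and continuous, with inverse $(x,g\Delta^{(n)})\mapsto(g\Delta^{(n)},g^{-1}.x)$. Both maps preserve cubes by Lemma \ref{lem:monodromy}, so \eqref{eq:product} is an isomorphism. By the equivariance in Step 2, it identifies $M_{n+1}\to M_n$ with the map induced by $\psi_n\times\beta_n$.

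Now let $L^{(n)}=G^{(n)}\times Q_n\times B_n$, and embed $\Gamma^{(n)}$ in it by $\gamma\mapsto(\gamma,\gamma\Delta^{(n)},0)$. This embedding induces the original filtration on $\Gamma^{(n)}$. The inclusion of $G^{(n)}\times B_n$ induces a continuous bijective morphism
\[
(G^{(n)}/\Delta^{(n)})\times B_n\to L^{(n)}/\Gamma^{(n)}.
\]
It is onto on cubes, because $\HK^k(\Gamma^{(n)})\to\HK^k(Q_n)$ is onto. So $M_n=L^{(n)}/\Gamma^{(n)}$.

Let $\Psi_n$ be induced by $\psi_n$ on the first two factors and by $\beta_n$ on the third. Proposition \ref{prp:toral}(1) gives the required surjectivity. This proves (1) and (2).

\medskip
\emph{Step 4: the limit.}
Let $(c_n)$ be a $k$-cube of $M$, and let $g_n\in\HK^k(L^{(n)})$ represent $c_n$ for one value of $n$. Take any $g\in\HK^k(L^{(n+1)})$ representing $c_{n+1}$. Then $\Psi_n(g)^{-1}g_n$ lies in $\HK^k(\Gamma^{(n)})$, by (F4). By (1), it equals $\Psi_n(\gamma)$ for some $\gamma\in\HK^k(\Gamma^{(n+1)})$. Thus $g_{n+1}=g\gamma$ represents $c_{n+1}$ and maps to $g_n$.

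Continuing in this way, we represent $(c_n)$ by an element of $\varprojlim\HK^k(L^{(n)})$ with the prescribed coordinate $g_n$. This limit is $\HK^k(L)$, by the unique factorization in (F4). The case $k=0$ shows that the orbit map $L\to M$ is onto. It also shows that this map is open, since it sends the preimage of an open set $O\subseteq L^{(n)}$ onto the preimage of $O\Gamma^{(n)}\subseteq M_n$. The stabilizer is $\Gamma$. Hence $M=L/\Gamma$ as a space and as a cubespace.

The group $K$ acts freely on $M$ by translations. If two points have the same image in $X$, their images in $M_n$ differ by unique elements of $K_n$, and these define an element of $K$. So the fibers of $p$ are the $K$-orbits.

Finally, consider a corner in $M$ and a compatible cube in $X$. The compatible completions at level $n$ form an inverse system of non-empty finite sets, so a compatible completion exists in $M$. Thus $p$ is a fibration, and (3) follows. \qed

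\section{Lifting morphisms and translations}\label{sc:lift}

We prove Theorem \ref{th:lift} for the space $M$ constructed above. Conditions \eqref{eq:deep1} and \eqref{eq:deep2} were imposed for this purpose.

\subsection{Splitting finite extensions}

\begin{prp}\label{prp:split}
Every extension $r:W\to M$ of compact nilspaces, of degree $j$ by a finite group $A$, is isomorphic over $M$ to $M\times\cD_j(A)$.
\end{prp}

\begin{proof}
We first find a continuous section. As a principal $A$-bundle, $r$ is classified by an element of the \v Cech cohomology group $\check H^1(M;A)=\varinjlim H^1(M_n;A)$. By \eqref{eq:product}, a class in $H^1(M_n;A)$ consists of one homomorphism $\Delta^{(n)}\to A$ for each component of $M_n$.

The common kernel of these homomorphisms has some finite index $d$ in $\Gamma^{(n)}$. For $n'\ge\max(n,d)$, its preimage in $\Gamma^{(n')}$ contains $\Delta^{(n')}$, by \eqref{eq:deep2}. So the class vanishes on $M_{n'}$. Hence $\check H^1(M;A)=0$, and $r$ has a continuous section.

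The associated cocycle $\rho$ in \eqref{eq:cocycle} is continuous and takes finitely many values. It therefore factors through $C^{j+1}(M_n)$ for some $n$. As $C^{j+1}(G^{(n)}/\Delta^{(n)})$ is connected, $\rho$ comes from a cocycle on $B_n$. By Lemma \ref{lem:free}(1), the pullback of that cocycle to $D_n$ is $\partial^{j+1}g$ for some $g:D_n\to A$.

We claim that $g$ is periodic on the additive group $D_n\cong\Z^e$. Let $\mathcal S$ be the group of functions $h:D_n\to A$ for which $\partial^{j+1}h$ factors through $C^{j+1}(B_n)$. It contains $g$ and is invariant under shifts. The image of $\partial^{j+1}$ on $\mathcal S$ is finite. Every parallelepiped in $\Z^e$ is a cube of $D_n$, so the kernel consists of polynomial maps $\Z^e\to A$ of degree at most $j$. These are determined by their values on $\{0,\dots,j\}^e$. Thus $\mathcal S$ is finite, and $g$ is fixed by a subgroup of finite index, as claimed.

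By \eqref{eq:deep1}, for large $n'$ the pullback of $g$ to $D_{n'}$ factors through $B_{n'}$. It then defines a continuous function $g'$ on $M$. Since $D_{n'}\to B_{n'}$ is onto on cubes, we have $\partial^{j+1}g'=\rho$. The remark after \eqref{eq:cocycle} gives the isomorphism, and it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}(1)]
Suppose first that $r$ is an extension by a finite group. Its pullback along $f$ splits by Proposition \ref{prp:split}. So it has a section that is a morphism and passes through $(m,w)$. This gives $\tilde f$.

In general, let $Y$ be a fiber of $r$. Its top structure group embeds in $Y$, so is profinite. The quotient of $Y$ by this group is again totally disconnected, because the quotient map is open and closed. By induction, every $\ker A_j(r)$ is profinite.

By Lemma \ref{lem:tower} we may therefore assume that $r$ is an extension by a metrizable profinite group $P$. Choose open subgroups $P=P^0\supseteq P^1\supseteq\cdots$ with trivial intersection. Lift $f$ successively through the finite extensions $W/P^{l+1}\to W/P^l$, always sending $m$ to the image of $w$. The limit is the required map to $W=\varprojlim W/P^l$.
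\end{proof}

\subsection{Translations}

We use a relative form of the arrow space construction of \cite{ACS}. Let $p:Z\to X$ be any fibration of compact nilspaces, and let $f\in\Aut_i(X)$. Define a compact cubespace $W_f\subseteq Z\times Z$, possibly not ergodic, by
\[
C^k(W_f)=\{(c,c'):\ \llcorner^i(c;c')\in C^{i+k}(Z),\ p\circ c'=f\circ p\circ c\},\qquad k\ge0.
\]

\begin{lem}\label{lem:arrow}
Each ergodic component $W$ of $W_f$ is a compact nilspace, and the first projection $W\to Z$ is a fibration. If this projection has a section that is a morphism, then there is $\tilde f\in\Aut_i(Z)$ with $p\circ\tilde f=f\circ p$.
\end{lem}

\begin{proof}
Let $c\in C^k(Z)$, and let $c'$ be defined off the top vertex, so that $(c,c')$ is a corner of $W_f$ there. Then $\llcorner^i(c;c')$ is a corner of $Z$. Indeed, its lower faces in the first $i$ directions are duplicates of $c$, and the others are cubes by assumption. This corner is compatible with the cube $\llcorner^i(p\circ c;f\circ p\circ c)$ of $X$, so it has a compatible completion. Thus $W_f\to Z$ is a fibration; the case $k=0$ shows that $W_f$ is non-empty.

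It follows that $W_f$ is fibrant, and it inherits $(s+1)$-uniqueness from $Z$. The relation of forming a $1$-cube is then a closed equivalence relation, whose classes are the ergodic components. Each is a compact nilspace. For $k\ge1$, the completion of a corner stays in the component of the corner. The case $k=1$ shows that each component maps onto $Z$. So $W\to Z$ is a fibration.

A section has the form $z\mapsto(z,\tilde f(z))$. If it is a morphism, then $\tilde f$ is an $i$-translation by (F5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}(2)]
Apply Lemma \ref{lem:arrow} to $p:M\to X$. The fibers of $W\to M$ embed in those of $p$, so they are totally disconnected. Part (1), applied to the identity of $M$, supplies the section.
\end{proof}

\section{Connectivity assumptions}\label{sc:sharp}

In this section $s\ge2$, and we prove Theorem \ref{th:sharp}.

\subsection{Sufficient conditions}

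\begin{lem}\label{lem:criterion}
Let a filtered Lie group $L$ act continuously on a compact nilspace $X$, with $L_i$ acting by $i$-translations. Suppose that the stabilizer $\Delta$ of a point $x$ is discrete, and that $L_i\to A_i(X)$ is onto for every $i$. Then $L/\Delta$ is a nilmanifold, and the orbit map induces an isomorphism $L/\Delta\to X$.
\end{lem}

\begin{proof}
The orbit map $L\to X$ is a morphism, and it is a fibration by (F2). Hence it is onto on cubes, and maps $L_i$ onto the $\sim_{i-1}$-class of $x$. By the open mapping theorem for transitive actions, $L_i/\Delta_i$ is homeomorphic to this compact class. The case $i=1$ gives the homeomorphism $L/\Delta\to X$.
\end{proof}

Write $X=\varprojlim X_n$ and apply Proposition \ref{prp:toral} and Lemma \ref{lem:monodromy}. The composition $G^{(n)}_i\to A_i(X_n)\to A_i(T_n)$ is onto, and the second map has finite kernel. So the image of $G_i^{(n)}$ in $A_i(X_n)$ has finite index. Since tori are divisible,
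\begin{equation}\label{eq:onto}
G_i^{(n)}\to A_i(X_n)\ \text{ is onto whenever $A_i(X_n)$ is connected.}
\end{equation}

\begin{prp}\label{prp:strong}
If $X\in\mathcal N(\{s\})$, or if $C^{s-1}(X)$ is connected, then $X$ is a strong limit of nilmanifolds.
\end{prp}

\begin{proof}
In both cases $A_i(X_n)$ is connected for $i<s$. In the second case this follows from (T5), applied to $\pi_{s-1}(X_n)$.

The finite group $P_n=A_s(Y_n)\subseteq A_s(X_n)$ acts on $X_n$ by $s$-translations covering the identity of $T_n$. By Lemma \ref{lem:monodromy}, it commutes with $G^{(n)}$. Filter $G^{(n)}\times P_n$ by the groups $G_i^{(n)}\times P_n$ for $i\le s$. The $i$-th term maps onto $A_i(X_n)$: for $i<s$ this is \eqref{eq:onto}, and for $i=s$ it holds because $P_n=\ker A_s(q_n)$. The stabilizer of $x_n$ lies in $\Gamma^{(n)}\times P_n$, so it is discrete.

Lemma \ref{lem:criterion} now presents $X_n$ as a nilmanifold of $G^{(n)}\times P_n$. The map $\f_n$ is induced by $\psi_n\times A_s(\f_n)$, which is onto on each term of the filtration by Proposition \ref{prp:toral}.
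\end{proof}

For $s=2$, the next argument parallels the treatment of divisible structure groups in \cite{HK}.

\begin{prp}\label{prp:weak}
Every $X\in\mathcal N(\{s-1\})$ is a weak limit of nilmanifolds.
\end{prp}

\begin{proof}
We show that each $Z=X_n$ is a nilmanifold. By (T4), Lemma \ref{lem:criterion} and \eqref{eq:onto}, it is enough to lift each $b\in A_{s-1}(Z)$ to an $(s-1)$-translation of $Z$. Form $W_b$ as in Lemma \ref{lem:arrow}, for the fibration $Z\to\pi_{s-1}(Z)$ and $i=s-1$.

The torus $A=A_s(Z)$ acts on the second coordinate of $W_b$. Let $(c,c')$ be a cube of $W_b$. By (F1), the other cubes above $c$ are the pairs $(c,a.c')$ for which $\llcorner^{s-1}(0;a)$ is a cube of $\cD_s(A)$. That configuration is the polynomial $\nu_1\cdots\nu_{s-1}a(\omega)$, so the condition says that $a$ is a cube of $\cD_1(A)$. It follows that $W_b$ is ergodic, and that $W_b\to Z$ is an extension of degree $1$ by $A$.

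Thus $A_1(W_b)\to A_1(Z)$ has kernel $A$, and the other structure homomorphisms are bijective. A torus is a direct summand of any compact abelian group containing it. A retraction $A_1(W_b)\to A$ gives a morphism $W_b\to\pi_1(W_b)\to\cD_1(A)$. By (F2), the resulting map $W_b\to Z\times\cD_1(A)$ is an isomorphism. So $W_b\to Z$ has a section that is a morphism, and $b$ lifts.
\end{proof}

\subsection{Counterexamples}

\begin{lem}\label{lem:stable}
A Lie-fibered nilspace that is a weak limit of nilmanifolds is a nilmanifold.
\end{lem}

\begin{proof}
Let $X=\varprojlim Z_n$ along fibrations. The projections $X\to Z_n$ are fibrations, as corners can be completed one level at a time. By (F1), two points of $X$ are $\sim_i$-equivalent if their images in every $Z_n$ are. So the kernels of $A_i(X)\to A_i(Z_n)$ decrease to zero. A decreasing sequence of closed subgroups of a compact Lie group stabilizes. Hence $X\to Z_n$ is an isomorphism for large $n$, by (F2).
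\end{proof}

All our examples come from one construction. Let $(G,\Gamma)$ be a toral pair. Let $\Gamma$ act on a compact nilspace $Y$, with $\Gamma_i$ acting by $i$-translations. Define $X=G\times_\Gamma Y$ as the quotient cubespace of $G\times Y$ by $(g\gamma,y)\sim(g,\gamma.y)$, and write $\langle g,y\rangle$ for the class of $(g,y)$.

For $g\in\HK^k(G)$, a configuration $\langle g,y\rangle$ is a cube if and only if $y$ is a cube. Indeed, two cubes of $G$ with the same image in $G/\Gamma$ differ by an element of $\HK^k(\Gamma)$, and this group preserves $C^k(Y)$. Corner completion and uniqueness over a cube of $G/\Gamma$ therefore reduce to the same properties of $Y$. The cube sets are compact, because $\HK^k(\Gamma)$ is cocompact.

So $X$ is a compact nilspace, and $q:X\to G/\Gamma$ is a fibration whose fiber over the identity coset is $Y$. In particular, $A_i(X)$ is connected whenever $A_i(Y)$ is, and $X$ is Lie-fibered whenever $Y$ is. The group $G$ acts on $X$ by left multiplication.

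We take $Y=\cD_i(\Z/2\Z)\times\cD_s(A)$ with $i<s$, and write $y_0=(0,0)$ and $y_1=(1,0)$. Note that $y_0\sim_{i-1}y_1$. If $\epsilon\in A$ satisfies $2\epsilon=0$, then the shear
\[
S_\epsilon(u,v)=(u,v+u\epsilon)
\]
is an $(s-i)$-translation of $Y$. This is because a polynomial of degree at most $i$, multiplied by the indicator of a face of codimension $s-i$, has degree at most $s$.

\begin{exm}\label{ex:shear}
Let $i=s-1$, and suppose that $\epsilon$ is not in the path component of $0$ in $A$. Let $X=\R\times_\Z Y$, where $\R$ has the filtration of degree $1$ and $1\in\Z$ acts as $S_\epsilon$. The coordinate $u$ is a continuous function on $X$. We claim that no $f\in\Aut_{s-1}(X)$ maps $y_0$ into the open set $\{u=1\}$.

Suppose $f$ does. By (F2) and (F5), $f$ covers the addition of a constant on $X/A=\cD_1(\T)\times\cD_{s-1}(\Z/2\Z)$. So there is a path $\eta$ in $A$ with $\eta(0)=0$ and
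\[
f(t.y_0)=\eta(t).\big(t.f(y_0)\big)\qquad(0\le t\le1).
\]
The element $1\in\R$ fixes $y_0$, and acts as $\epsilon$ on $\{u=1\}$. Hence $\eta(1)=\epsilon$, a contradiction.

First take $A=\Z/2\Z$ and $\epsilon=1$. Then $X$ is a Lie-fibered member of $\mathcal N(\{s-1,s\})$. It is not a nilmanifold, by the claim and (F4). By Lemma \ref{lem:stable}, it is not a weak limit.

Next let $A$ be the solenoid $\{(v_n)\in\T^{\mathbb N}:v_n=3v_{n+1}\}$, and $\epsilon=(\frac12,\frac12,\dots)$. A path from $0$ to $\epsilon$ would lift to give numbers $t_n\in\frac12+\Z$ with $t_n=3t_{n+1}$, which is impossible. Since $A$ is connected, $X\in\mathcal N(\{s-1\})$.

If this $X$ were a strong limit, the group $\varprojlim L^{(n)}_{s-1}$ would act on it by $(s-1)$-translations and would map onto every $L^{(n)}_{s-1}$. By (F4), the closure of the orbit of $y_0$ would contain $y_1$. This contradicts the claim, so $X$ is not a strong limit.
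\end{exm}

\begin{exm}\label{ex:components}
Let $1\le i\le s-2$ and $A=\T$. Let $G$ be the real Heisenberg group with its lower central series. Let $\Gamma=\langle a,b,z\rangle$ be a lattice with $z$ central and $[a,b]=z^2$. Define $\chi:\Gamma\to\T$ by $\chi(a)=\chi(b)=0$ and $\chi(z)=\frac12$. Let $\gamma$ act on $Y$ as $S_{\chi(\gamma)}$, which is a $2$-translation. Then $X=G\times_\Gamma Y$ is a Lie-fibered member of $\mathcal N(\{i\})$.

The two components of $X$ are the spaces $(G\times\R)/\Pi_u$, $u=0,1$, with fundamental groups
\[
\Pi_u=\{(\gamma,t)\in\Gamma\times\R:\ t+\Z=u\chi(\gamma)\}.
\]
In both groups the commutator subgroup is generated by $(z^2,0)$, and an element with a non-zero power in it has the form $(z^k,0)$. Now $(z,0)\in\Pi_0$, whereas $(z^k,0)\in\Pi_1$ only for even $k$. So the abelianization of $\Pi_0$ has torsion, and that of $\Pi_1$ does not.

The components are therefore not homeomorphic, and $X$ is not a nilmanifold. By Lemma \ref{lem:stable}, it is not a weak limit.
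\end{exm}

\begin{exm}\label{ex:connected}
Let $s\ge3$, $i=s-1$ and $A=\Z/2\Z$. Let $G$ be the real Heisenberg group with its standard lattice $\Gamma=\langle a,b\rangle$, and put $z=[a,b]$. We use the filtration
\[
G_1=G,\qquad G_j=b^\R z^\R\ \ (2\le j\le s-2),\qquad G_{s-1}=z^\R,\qquad G_s=\{1\}.
\]
Let $\Gamma$ act on $Y$ by
\[
a.(u,v)=(u,v+u),\qquad b.(u,v)=(u+1,v),\qquad z.(u,v)=(u,v+1).
\]
These maps satisfy the Heisenberg relations. The first is a $1$-translation, and the other two are $(s-1)$-translations. So $X=G\times_\Gamma Y$ is a Lie-fibered nilspace, and $q$ is an isogeny.

The group $\Gamma_{s-2}$ contains $b$ and $z$, so it is transitive on $Y$. Every $(s-2)$-configuration in $\Gamma_{s-2}$ belongs to $\HK^{s-2}(\Gamma)$. Hence $C^{s-2}(X)$ is a single orbit of $\HK^{s-2}(G)$, and is connected.

Suppose that $X$ is a nilmanifold. By (F4), some $f\in\Aut_{s-1}(X)$ sends $y_0$ to $y_1$. As $G/\Gamma$ has degree at most $s-1$, the map $f$ covers the action of an element of $A_{s-1}(G/\Gamma)$. This element is zero, because $q(y_0)=q(y_1)$. By Lemma \ref{lem:monodromy}, $f$ commutes with $G$. But $a$ fixes $y_0$ and moves $y_1$, a contradiction. By Lemma \ref{lem:stable}, $X$ is not a weak limit.
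\end{exm}

\subsection{Proof of Theorem \ref{th:sharp}}

The positive assertions are Propositions \ref{prp:strong} and \ref{prp:weak}. A set $I$ other than $\varnothing$, $\{s\}$ and $\{s-1\}$ either equals $\{s-1,s\}$ or contains some $i\le s-2$. In these cases the first space of Example \ref{ex:shear}, or the space of Example \ref{ex:components}, is a member of $\mathcal N(I)$ that is not a weak limit. For $I=\{s-1\}$, the second space of Example \ref{ex:shear} is not a strong limit. This proves (1) and (2), and Example \ref{ex:connected} completes (3). \qed

\begin{thebibliography}{GMV3}

\bibitem[ACS]{ACS} O. Antol\'in Camarena and B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, arXiv:1009.3825.

\bibitem[Can1]{Can1} P. Candela, \emph{Notes on nilspaces: algebraic aspects}, Discrete Anal. (2017), Paper No. 15.

\bibitem[Can2]{Can2} P. Candela, \emph{Notes on compact nilspaces}, Discrete Anal. (2017), Paper No. 16.

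\bibitem[CGS1]{CGS1} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{Free nilspaces, double-coset nilspaces, and Gowers norms}, arXiv:2305.11233.

\bibitem[CGS2]{CGS2} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{An inverse theorem for all finite abelian groups via nilmanifolds}, arXiv:2512.17468.

\bibitem[CGS3]{CGS3} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{A proof of the Jamneshan--Tao conjecture by embedding nilspaces in nilmanifolds}, arXiv:2611.17567.

\bibitem[CS]{CS} P. Candela and B. Szegedy, \emph{Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, arXiv:1902.01098.

\bibitem[GGY]{GGY} E. Glasner, Y. Gutman and X. Ye, \emph{Higher order regionally proximal equivalence relations for general minimal group actions}, arXiv:1706.07227.

\bibitem[GMV1]{GMV1} Y. Gutman, F. Manners and P. P. Varj\'u, \emph{The structure theory of nilspaces I}, arXiv:1605.08945.

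\bibitem[GMV2]{GMV2} Y. Gutman, F. Manners and P. P. Varj\'u, \emph{The structure theory of nilspaces II: Representation as nilmanifolds}, arXiv:1605.08948.

\bibitem[GMV3]{GMV3} Y. Gutman, F. Manners and P. P. Varj\'u, \emph{The structure theory of nilspaces III: Inverse limit representations and topological dynamics}, arXiv:1605.08950.

\bibitem[HK]{HK} B. Host and B. Kra, \emph{Parallelepipeds, nilpotent groups and Gowers norms}, Bull. Soc. Math. France \textbf{136} (2008), 405--437.

\bibitem[Rud]{Rud} D. J. Rudolph, \emph{Eigenfunctions of $T\times S$ and the Conze--Lesigne algebra}, in: Ergodic theory and its connections with harmonic analysis, London Math. Soc. Lecture Note Ser. 205, Cambridge Univ. Press, 1995, 369--432.

\bibitem[Sz]{Sz} B. Szegedy, \emph{Structure of finite nilspaces and inverse theorems for the Gowers norms in bounded exponent groups}, arXiv:1011.1057.

\end{thebibliography}
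\end{document}
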